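\documentclass[hidelinks]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\R{{\mathbf R}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\cZ{{\mathcal Z}}
\def\cN{{\mathcal N}}
\def\cX{{\mathcal X}}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Scattering and blow-up for the quartic ZK equation]{Scattering and blow-up for the quartic Zakharov--Kuznetsov equation in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the energy space solutions of the quartic Zakharov--Kuznetsov equation $\d_tu+\d_x(\Delta u+u^4)=0$ on $\R^3$ whose scale invariant product $E^5M$ of energy and mass is smaller than that of the ground state.

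With no symmetry or decay assumption, we show that solutions with large gradient blow up in finite or infinite time, and that solutions with small gradient scatter as long as $E^5M$ is less than $0.9817$ times its value at the ground state. For data that are even in the transverse variable we obtain scattering up to the sharp threshold. For general data the last two percent of the range remain open.

The main step is a confinement theorem, valid for solutions of any size: a non-dispersing solution that travels along the $x$-axis at a linear rate stays within a bounded distance from that axis. We prove it by testing the equation against very long linear waves. It allows us to use a transverse virial identity, although the equation has no Galilean invariance and its transverse momentum is not defined on the energy space.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the long time behavior of large solutions of a generalized Zakharov--Kuznetsov (ZK) equation. For focusing dispersive equations lying between the mass-critical and the energy-critical regimes, one expects that below the ground state there are only two possibilities: scattering and blow-up. We establish the blow-up half of this dichotomy for all data. We establish the scattering half for even data, and for all data outside an explicit thin layer next to the threshold.

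We write $z=(x,y)\in\R\times\R^2$ and consider the Cauchy problem
\begin{equation}\label{eq:ZK}
\left\{\begin{aligned}
&\d_tu+\d_x(\Delta u+u^4)=0,\qquad (t,z)\in\R\times\R^3,\\
&u|_{t=0}=u_0\in H^1(\R^3),
\end{aligned}\right.
\end{equation}
where $u$ is real valued. The sign in front of $u^4$ is immaterial, since it changes under $u\mapsto-u$. The mass and the energy
\[
M(u)=\int u^2\,dz,\qquad E(u)=\int\Big[\frac12|\nabla u|^2-\frac15u^5\Big]dz
\]
are conserved, and $E^5M$ is invariant under the scaling $u\mapsto\lambda^{2/3}u(\lambda^3t,\lambda z)$. The \emph{ground state} $Q$ is the positive radial $H^1$ solution of $\Delta Q-Q+Q^4=0$. We set $U(t)=e^{-t\d_x\Delta}$, and we say that a global solution \emph{scatters} if there are $u_\pm\in H^1$ such that $\|u(t)-U(t)u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$. Our statement involves the constant
\begin{equation}\label{eq:kappa}
\kappa:=\min_{r>0}h(r)=0.9817\ldots,\qquad
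h(r):=\frac1{r^3}\Big(\frac{9r+6}{16}\Big)^4\Big(\frac{3r+18}{20}\Big)^5 .
\end{equation}
The function $h$ decreases up to $r_*=(\sqrt{769}-11)/18=0.929\ldots$ and then increases.

\begin{theorem}\label{t:main}
Let $u_0\in H^1(\R^3)$ satisfy
\begin{equation}\label{eq:below}
E(u_0)^5M(u_0)<E(Q)^5M(Q),
\end{equation}
and let $u$ be the solution of~\eqref{eq:ZK}, with maximal lifespan $]T_-,T_+[$.
\begin{itemize}
\item[i)] Assume $\|\nabla u_0\|_{L^2}^5\|u_0\|_{L^2}<\|\nabla Q\|_{L^2}^5\|Q\|_{L^2}$. Then $u$ is global. It scatters provided that either
\begin{equation}\label{eq:belowk}
E(u_0)^5M(u_0)<\kappa\,E(Q)^5M(Q)
\end{equation}
or
\begin{equation}\label{eq:even}
u_0(x,-y)=u_0(x,y).
\end{equation}
\item[ii)] Assume $\|\nabla u_0\|_{L^2}^5\|u_0\|_{L^2}>\|\nabla Q\|_{L^2}^5\|Q\|_{L^2}$. Then $\|\nabla u(t)\|_{L^2}$ is unbounded both on $[0,T_+[$ and on $]T_-,0]$.
\end{itemize}
\end{theorem}

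The solitary wave $Q(x-t,y)$ is even in $y$ and neither scatters nor blows up, so the threshold~\eqref{eq:below} is sharp. For general data, part i) falls short of it: when $M(u_0)=M(Q)$, condition~\eqref{eq:belowk} reads $E(u_0)<0.9963\ldots E(Q)$. Remark~\ref{r:gap} explains what is missing.

By concentration-compactness, Theorem~\ref{t:main} reduces to a statement on non-dispersing solutions. We call a global solution $u\not\equiv0$ \emph{compact} if there is a path $\zeta=(X,Y):\R\to\R\times\R^2$ such that
\begin{equation}\label{eq:compact}
\cC:=\overline{\{u(t,\cdot+\zeta(t)):\ t\in\R\}}\quad\text{is compact in }H^1 .
\end{equation}
We also introduce the transverse virial and the axial mass flux,
\begin{equation}\label{eq:VJ}
V(u):=\int\Big[|\nabla_yu|^2-\frac35u^5\Big]dz,\qquad
J(u):=\int\Big[3(\d_xu)^2+|\nabla_yu|^2-\frac85u^5\Big]dz .
\end{equation}
The following rigidity theorem has no restriction on the size of $u$.

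\begin{theorem}\label{t:rigid}
Let $u$ be a compact solution.
\begin{itemize}
\item[a)] Assume that, for some $c,T_0>0$ and some fixed choice of the sign,
\begin{equation}\label{eq:axial}
\pm[X(t)-X(s)]\ge c\,(t-s)\quad\text{whenever }t-s\ge T_0 .
\end{equation}
Then $Y$ is bounded.
\item[b)] If $Y$ is bounded, then $\displaystyle\lim_{T\to\infty}\frac1T\int_0^TV(u(t))\,dt=0$.
\end{itemize}
\end{theorem}

Part a) is the core of the paper. Part b) comes from the multiplier $\d_x^{-1}(y\cdot\nabla_yu+u)$. If the multiplier has to follow a moving center, the time derivative of the center gets multiplied by the transverse momentum $\int\nabla_yu\,\d_x^{-1}u$. For the Schr\"odinger equation the analogous term is removed by a Galilean transformation. Here there is no such symmetry, and the momentum is not controlled by the $H^1$ norm. We therefore need much more than $Y(t)=o(t)$. We use the fact that a compact solution emits no radiation, so that $\d_x(u^4)$ is orthogonal in space-time to the solutions of the linear equation. The dispersion relation vanishes on a whole plane, and as a consequence a suitable average of $u^4$ around a point $(t_0,x_0,y_0)$ depends only on $y_0$. Since $u^4\ge0$, this average detects the presence of the solution, which therefore has to remain close to the same line forever.

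We now discuss the related literature. The ZK equation was introduced in~\cite{ZK} as a model for ion-acoustic waves in a magnetized plasma. For the three-dimensional Cauchy problem we refer to~\cite{LinaresSaut,RibaudVento,HerrKinoshita} and, for the higher powers including~\eqref{eq:ZK}, to Gr\"unrock~\cite{Grunrock}, who treats small data at the critical regularity. In two dimensions, Farah, Linares and Pastor~\cite{FLP} prove global existence below the ground state and scattering for small data. The instability of supercritical solitary waves is due to de Bouard~\cite{deBouard}, and blow-up in finite or infinite time near the ground state of the two-dimensional cubic equation to Farah, Holmer, Roudenko and Yang~\cite{FHRY}. We are not aware of an earlier large data scattering theorem for~\eqref{eq:ZK} without symmetry.

For the generalized Korteweg--de Vries equations, defocusing scattering was obtained by Dodson~\cite{Dodson} and by Farah, Linares, Pastor and Visciglia~\cite{FLPV} from a monotonicity formula of Tao~\cite{Tao}. The focusing mass-critical case has just been settled in~\cite{ZLL,critical}, and~\cite{supercritical} deals with the focusing supercritical case. The models for Theorem~\ref{t:main} are the results of Duyckaerts, Holmer and Roudenko~\cite{HR,DHR,HR2} on the cubic Schr\"odinger equation, and the reduction in \S\ref{s:main} follows the method of Kenig and Merle~\cite{KenigMerle}. Transverse virial identities go back to the study of the Kadomtsev--Petviashvili equations~\cite{TF,Saut}. The sign of an even nonlinearity was exploited, through linear virial functionals, by Mu\~noz and Ponce~\cite{MunozPonce} and by M\'endez, Mu\~noz, Poblete and Pozo~\cite{MMPP}.

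\begin{remark}\label{r:gap}
Assumption~\eqref{eq:belowk} serves only to guarantee $J>0$, which yields~\eqref{eq:axial}. Since $J(Q)<0$, the sign of $J$ is not constant all the way to the threshold. To reach the sharp result for all data one would have to rule out compact solutions for which~\eqref{eq:axial} fails, and we are unable to do so. Our proof of part a) of Theorem~\ref{t:rigid} does not apply to odd powers.
\end{remark}

\subsection*{Paper outline}
In \S\ref{s:prelim} we state the facts we need on the Cauchy problem and determine the signs of $V$ and $J$. In \S\ref{s:rigid} we prove Theorem~\ref{t:rigid}, and in \S\ref{s:main} we deduce Theorem~\ref{t:main}. The linear estimates and the local theory are proved in the Appendix.

\subsection*{Notation}
The letters $C$ and $C(A)$ stand for constants that may change from line to line, the latter depending only on $A$. In \S\ref{s:rigid} the constants may depend on the given compact solution.
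\subsubsection*{Main mathematical symbols}
\begin{itemize}
\item $k=(\xi,\eta)$: the variable dual to $z$; the symbol of $U(t)$ is $e^{it\xi|k|^2}$;
\item $P_N$, $N\in2^{\mathbf Z}$: radial Littlewood--Paley projections to $N/2\le|k|\le2N$;
\item $\langle\cdot,\cdot\rangle$: the scalar product of $L^2(\R^3)$;
\item $L^q_xL^r_{y,t}(I)$: the mixed Lebesgue space on $I\times\R^3$, where $I$ is a time interval and the norm in $x$ is taken last; $L^4(I):=L^4(I\times\R^3)$.
\end{itemize}
\subsubsection*{Symbols introduced in the present paper}
\begin{itemize}
\item $\cZ(I):=L^4_xL^{12}_{y,t}(I)$ and $\cN(I):=L^1_xL^2_{y,t}(I)$;
\item $\cX(I):=C^0_b(I;H^1)\cap L^4(I;W^{1,4})\cap\cZ(I)$;
\item $u_\phi$: the solution with initial datum $\phi$;
\item $S:=E+M/2$: the action;
\item $\cK^\pm$: the two regions below the ground state, see~\eqref{eq:Kpm}.
\end{itemize}

\section{Preliminary results on the Cauchy problem and on the ground state}\label{s:prelim}
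The first three statements rely on standard tools, and we postpone their proofs to the Appendix.

\begin{lemma}\label{l:kernel}
Let $g$ be radial, with $\hat g$ smooth and supported in $\{|k|\le4\}$. Then
\begin{align}
|U(t)g(z)|&\le C(1+|t|+|x|)^{-3/4}\quad\text{for every }(t,z),\label{eq:disp}\\
|U(t)g(z)|&\le C(1+|x|)^{-2}\quad\text{if }|x|\ge100|t|.\label{eq:nonstat}
\end{align}
\end{lemma}

\begin{lemma}\label{l:linear}
Let $t_0\in I$ and $w(t)=U(t-t_0)\phi-\int_{t_0}^tU(t-s)\d_xF(s)\,ds$. Set $D_0=\|\phi\|_{L^2}+\|F\|_{\cN(I)}$ and $D_1=\|\nabla\phi\|_{L^2}+\|\nabla F\|_{\cN(I)}$. Then, with $C$ independent of $I$,
\begin{equation}\label{eq:lin}
\|w\|_{C^0_b(I;L^2)}+\|w\|_{L^4(I)}\le CD_0,\qquad
\|w\|_{\cZ(I)}\le CD_0^{1/6}D_1^{5/6}.
\end{equation}
\end{lemma}

We use Lemma~\ref{l:linear} together with the H\"older Inequality
\begin{equation}\label{eq:holder}
\|v_1v_2v_3v_4\|_{\cN}\le\|v_1\|_{\cZ}\|v_2\|_{\cZ}\|v_3\|_{\cZ}\|v_4\|_{L^4}.
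\end{equation}
By the Minkowski Inequality, $\sum_j\|v\|^{12}_{\cZ(I_j)}\le\|v\|^{12}_{\cZ(I)}$ for disjoint intervals $I_j\subseteq I$. Hence, if $\|v\|_{\cZ(I)}\le A$, we can split $I$ into at most $1+(A/\delta)^{12}$ intervals on which the $\cZ$ norm of $v$ is at most $\delta$.

\begin{proposition}\label{p:local}
For every $\phi\in H^1$ there is a unique maximal solution $u_\phi$ that belongs to $\cX(I)$ for every compact subinterval $I$ of its lifespan. It conserves $M$ and $E$, depends continuously on $\phi$ in $\cX(I)$, and is smooth if $\phi\in H^\infty$. Moreover, the following holds.
\begin{itemize}
\item[a)] If $\|\phi\|_{H^1}\le A$, then $\|u_\phi\|_{\cX([-\tau,\tau])}\le CA$ for some $\tau=\tau(A)>0$. If $A$ is small, then $\|u_\phi\|_{\cX(\R)}\le CA$.
\item[b)] If $0\in I$ and $\|\phi\|_{H^1}+\|u_\phi\|_{\cZ(I)}\le A$, then
\[
\|u_\phi\|_{\cX(I)}+\|u_\phi^4\|_{\cN(I)}+\|\nabla (u_\phi^4)\|_{\cN(I)}\le C(A).
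\]
If furthermore $I=\R$, then $u_\phi$ scatters.
\item[c)] If $0\in I$, $\|\phi\|_{H^1}\le A$ and $\|u_\phi\|_{\cZ(I)}=1$, then $\sup_{t\in I}\|u_\phi(t)\|_{L^5}\ge1/C(A)$.
\item[d)] Assume that $\phi_n\rightharpoonup\phi$ in $H^1$ and that $u_{\phi_n}$ is bounded in $L^\infty(I;H^1)$ for a compact interval $I\ni0$. Then $u_\phi$ exists on $I$, $u_{\phi_n}(t)\rightharpoonup u_\phi(t)$ in $H^1$ for every $t\in I$, and $u_{\phi_n}\to u_\phi$ in $C^0(I;L^4_{\mathrm{loc}})$.
\end{itemize}
\end{proposition}

In particular, we may derive integral identities for smooth solutions and extend them by density. We now turn to the sets
\begin{equation}\label{eq:Kpm}
\begin{aligned}
\cK^+&:=\{\phi\in H^1:\ S(\phi)<S(Q),\ \|\phi\|_{H^1}<\|Q\|_{H^1}\},\\
\cK^-&:=\{\phi\in H^1:\ S(\phi)<S(Q),\ \|\phi\|_{H^1}>\|Q\|_{H^1}\},
\end{aligned}
\end{equation}
where $\|\phi\|^2_{H^1}=\|\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2$. Given $\phi$, we define $m,a,b,n$ by
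\[
\Big(\int\phi^2,\ \int(\d_x\phi)^2,\ \int|\nabla_y\phi|^2,\ \int\phi^5\Big)=M(Q)\,(m,\,3a,\,6b,\,10n).
\]
By the Pohozaev identities, $m=a=b=n=1$ when $\phi=Q$. We have
\[
\frac{S}{M(Q)}=\frac{m+3a+6b}2-2n,\qquad \frac{V}{M(Q)}=6(b-n),\qquad\frac{J}{M(Q)}=9a+6b-16n,
\]
and $S(Q)=3M(Q)=\frac3{10}\|Q\|_{H^1}^2$. The sharp Gagliardo--Nirenberg Inequality~\cite{Weinstein} reads $|n|\le m^{1/4}[(a+2b)/3]^{9/4}$. We apply it to $\phi(\lambda^2x,y/\lambda)$ and optimize in $\lambda$ to get
\begin{equation}\label{eq:GN}
|n|\le m^{1/4}a^{3/4}b^{3/2}\le\Big(\frac{m+3a+6b}{10}\Big)^{5/2}.
\end{equation}
Set $K(\phi):=\|\phi\|^2_{H^1}-\int\phi^5=5S(\phi)-\frac32\|\phi\|_{H^1}^2$. Then
\begin{align}
\|\phi\|_{H^1}\le\|Q\|_{H^1}\quad&\stackrel{\eqref{eq:GN}}{\Longrightarrow}\quad K(\phi)\ge0,\quad S(\phi)\ge\tfrac3{10}\|\phi\|_{H^1}^2,\label{eq:coer}\\
\phi\in\cK^-\quad&\Longrightarrow\quad K(\phi)\le5[S(\phi)-S(Q)]<0.\label{eq:neg}
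\end{align}
By~\eqref{eq:coer}, $S\ge S(Q)$ on the sphere $\|\phi\|_{H^1}=\|Q\|_{H^1}$. Hence $\cK^+$ and $\cK^-$ are invariant under the flow, their intersections with $\{S\le\sigma\}$ are closed for every $\sigma<S(Q)$, and the solutions in $\cK^+$ are global.

\begin{lemma}\label{l:signs}
If $\phi\in\cK^+\setminus\{0\}$, then $V(\phi)>0$. If moreover $S(\phi)<\kappa^{1/6}S(Q)$, then $J(\phi)>0$. If $\phi\in\cK^-$, then $V(\phi)<0$ and $J(\phi)<0$.
\end{lemma}
\begin{proof}
Let $\phi\ne0$. If $V(\phi)=0$, then $n=b$ and~\eqref{eq:GN} gives $ma^3b^2\ge1$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:V0}
V(\phi)=0\quad\Longrightarrow\quad S(\phi)=\tfrac12(m+3a+2b)M(Q)\ge S(Q).
\end{equation}
If $J(\phi)=0$ and $r=a/b$, then $n=(9r+6)b/16$. Thus
\[
mb^5\stackrel{\eqref{eq:GN}}{\ge}\frac1{r^3}\Big(\frac{9r+6}{16}\Big)^4,\qquad
\frac{S(\phi)}{S(Q)}=\frac16\Big[m+5\,\frac{3r+18}{20}\,b\Big],
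\]
and the same inequality of means yields
\begin{equation}\label{eq:J0}
J(\phi)=0\quad\Longrightarrow\quad S(\phi)\ge h(a/b)^{1/6}S(Q).
\end{equation}
Next, note that $\theta\frac{d}{d\theta}S(\theta\phi)=K(\theta\phi)$. If $\phi\in\cK^+\setminus\{0\}$, then $S(\theta\phi)\le S(\phi)$ for $0<\theta\le1$, and both $V(\theta\phi)$ and $J(\theta\phi)$ are positive for small $\theta$. The first two claims follow from~\eqref{eq:V0} and~\eqref{eq:J0}.

If $\phi\in\cK^-$, then by~\eqref{eq:neg} we have $\int\phi^5>0$ and $K(\theta\phi)<0$ for $\theta\ge1$. So $\theta\phi\in\cK^-$ for $\theta\ge1$, and $V(\theta\phi)$ and $J(\theta\phi)$ are negative for large $\theta$. It remains to see that neither functional vanishes on $\cK^-$. For $V$ this is~\eqref{eq:V0}. At a zero of $J$ in $\cK^-$ we would then have $n>b$, that is $r>10/9$. This gives $h(r)>h(10/9)=(9/10)^3(16/15)^5>1$, which contradicts~\eqref{eq:J0}.
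\end{proof}

\section{Proof of the rigidity theorem}\label{s:rigid}
In this section $u$ is a compact solution. In \S\ref{s:ext} we bound $u$ far from its center. In \S\ref{s:conf} and \S\ref{s:virial} we prove parts a) and b) of Theorem~\ref{t:rigid}, and in \S\ref{s:axial} we give a criterion for~\eqref{eq:axial}.

We record three consequences of~\eqref{eq:compact}:
\begin{gather}
\lim_{R\to\infty}\ \sup_{t\in\R}\|u(t)\|_{H^1(|z-\zeta(t)|>R)}=0,\label{eq:tight}\\
\sup_{t\in\R}\|u\|_{\cX([t,t+1])}<\infty,\qquad |\zeta(t)-\zeta(s)|\le C(1+|t-s|).\label{eq:unit}
\end{gather}
The bound in $\cX$ comes from Proposition~\ref{p:local} a). The bound on $\zeta$ holds because $\{u_\phi(\tau):\phi\in\cC,\ |\tau|\le1\}$ is compact, so that for $|t-s|\le1$ more than half of the mass of $u(t)$ lies within a fixed distance of $\zeta(s)$, as well as of $\zeta(t)$.

\subsection{An estimate away from the center}\label{s:ext}
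The convergence in~\eqref{eq:tight} comes with no rate. The next lemma provides a quantitative substitute.

\begin{lemma}\label{l:ext}
Assume~\eqref{eq:axial}. There is $T_1$ such that, for every $t_0\in\R$ and $T\ge T_1$,
\begin{equation}\label{eq:ext}
\int_{T\le|t-t_0|\le2T}\ \int_{|x-X(t_0)|\le cT/4}u^4\,dz\,dt\le1 .
\end{equation}
\end{lemma}
\begin{proof}
{\bf Step 1: comparison with a small solution.}
We treat each of the two time intervals separately. By~\eqref{eq:axial}, translations and the symmetry $(t,x)\mapsto(-t,-x)$, we may assume that the interval is $I=[0,T]$, that $X\le-cT$ on $I$, and that the region of integration is $\{|x|\le cT/4\}$. We set $x_*=-cT/2$. By~\eqref{eq:tight},
\[
\sup_{t\in I}\|u(t)\|_{H^1(x>x_*-1)}\le\eps,
\]
where $\eps\to0$ as $T\to\infty$, uniformly in $t_0$. Let $\chi$ be smooth, with $\chi=0$ on $]-\infty,-1]$ and $\chi=1$ on $[0,+\infty[$, and let $w$ be the solution with initial datum $\chi(x-x_*)u(0)$. By Proposition~\ref{p:local} a), $\|w\|_{\cX(\R)}\le C\eps$.

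We set $d=u-w$ and $W=u^3+u^2w+uw^2+w^3$. Then $d=d_0+\mathcal Td$, where
\[
\begin{aligned}
\mathcal Tv&:=-\int_0^tU(t-s)\d_x[1_{x>x_*}Wv]\,ds,\\
d_0&:=U(t)d(0)-\int_0^tU(t-s)\d_x[1_{x\le x_*}Wd]\,ds ,
\end{aligned}
\]
and $d(0)$ is supported in $\{x\le x_*\}$. The inequality $\|v\|^3_{L^\infty}\le C\|v\|_{L^6}\|v\|^2_{W^{1,4}}$ holds on $\R^3$ and on half-spaces. Together with~\eqref{eq:unit} it gives, for every interval $I'\subseteq I$ of length at most $1$,
\begin{equation}\label{eq:W}
\|W\|_{L^2(I';L^\infty)}\le C,\qquad\|1_{x>x_*}W\|_{L^2(I';L^\infty)}\le C\eps .
\end{equation}
{\bf Step 2: weighted estimate.}
We fix $\mu=\sqrt c/4$ and use an exponential weight, as in Kato~\cite{Kato}. The operator $e^{\mu x}U(t)e^{-\mu x}$ is a Fourier multiplier of modulus $\exp[\mu^3t-\mu t(3\xi^2+|\eta|^2)]$. Hence, for $t>0$,
\[
\begin{aligned}
\|e^{\mu x}U(t)v\|_{L^2}&\le e^{\mu^3t}\|e^{\mu x}v\|_{L^2},\\
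\|e^{\mu x}U(t)\d_xv\|_{L^2}&\le C(1+t^{-1/2})e^{\mu^3t}\|e^{\mu x}v\|_{L^2}.
\end{aligned}
\]
Let $\omega(t,x)=e^{\mu(x-x_*)-2\mu^3t}$ and $\|v\|_*=\|\omega v\|_{L^4(I;L^2)}$. Convolution with $(1+t^{-1/2})e^{-\mu^3t}1_{t>0}$ maps $L^{4/3}(]j,j+1[)$ to $L^4(]i,i+1[)$ with norm at most $Ce^{-\mu^3|i-j|}$, by the Hardy--Littlewood--Sobolev Inequality. Therefore
\[
\Big\|\int_0^tU(t-s)\d_xF\,ds\Big\|_*^4\le C\sum_{j\ge0}\|\omega F\|^4_{L^{4/3}(I\cap[j,j+1];L^2)} .
\]
By~\eqref{eq:W} and the H\"older Inequality in time, $\|\mathcal Tv\|_*\le C\eps\|v\|_*$. Since $\omega\le e^{-2\mu^3t}$ on $\{x\le x_*\}$ and $d$ is bounded in $L^2$, we also get $\|d_0\|_*\le C$. These constants do not depend on $T$.

The series $\sum_j\mathcal T^jd_0$ converges to $d$ in $L^4(I)$. Indeed, if we split $I$ into finitely many intervals where $u$ and $w$ are small in $\cZ$, then by~\eqref{eq:lin} and~\eqref{eq:holder} the operator $\mathcal T$ on $L^4(I)$ is block triangular with small diagonal blocks, so its spectral radius is less than $1$. For large $T$ we conclude that $\|d\|_*\le C$.\\
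{\bf Step 3: conclusion.}
If $t\in I$ and $|x|\le cT/4$, then $\omega\ge e^{\mu cT/8}$. Using $\int d^4\le\|d\|_{L^2}\|d\|_{L^6}^3$ on this region, we arrive at
\[
\int_I\int_{|x|\le cT/4}u^4\,dz\,dt\le C\eps^4+CT^{3/4}e^{-\mu cT/8},
\]
which is less than $1/2$ for large $T$.
\end{proof}

\subsection{Proof of the transverse confinement}\label{s:conf}
We fix a radial function $g\ge0$ as in Lemma~\ref{l:kernel}, with $g(0)>0$. For instance, $g$ can be the square of the inverse Fourier transform of a radial bump. Given a large number $L$, $t_0\in\R$ and $y_0\in\R^2$, we set $z_0=(X(t_0),y_0)$ and
\[
G_{t_0,y_0}(t,z):=\Big[U\Big(\frac{t-t_0}{L^3}\Big)g\Big]\Big(\frac{z-z_0}{L}\Big),\qquad
\Lambda(t_0,y_0):=\int_\R\int u^4\,G_{t_0,y_0}\,dz\,dt .
\]
Note that $G_{t_0,y_0}$ solves the linear equation $\d_tG+\d_x\Delta G=0$.\\
{\bf Step 1: the main contribution to $\Lambda$.}
We claim that the integral converges absolutely and that, for $A\ge1$ and $L$ large,
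\begin{equation}\label{eq:Lambda}
|\Lambda(t_0,y_0)-\Lambda_A(t_0,y_0)|\le C\Big(\frac LA+\log L+\frac{A^2}L\Big),
\end{equation}
where $C$ does not depend on $t_0,y_0,A,L$ and
\[
\Lambda_A(t_0,y_0):=\int_{|t-t_0|\le AL}\int u^4\,g\Big(\frac{z-z_0}L\Big)dz\,dt .
\]
We have $\int u^4dz\le C$ and $\|U(s)g-g\|_{L^\infty}\le C|s|$. So the times $|t-t_0|\le AL$ contribute $\Lambda_A$ up to an error $CA^2/L$. We split the remaining times into the sets $T\le|t-t_0|\le2T$, with $T=2^jAL$ and $j\ge0$.

On the region $|x-X(t_0)|\le cT/4$ we use~\eqref{eq:ext} and~\eqref{eq:disp}. The integral of $u^4|G_{t_0,y_0}|$ is at most $C(1+T/L^3)^{-3/4}$, and the sum over $j$ is at most $C\log L$. On the complementary region we can use~\eqref{eq:nonstat}, provided $L^2\ge800/c$. There $|G_{t_0,y_0}|\le C(L/T)^2$, the integral is at most $CL^2/T$, and the sum over $j$ is at most $CL/A$. This proves~\eqref{eq:Lambda}.\\
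{\bf Step 2: $\Lambda$ does not depend on $t_0$.}
The spatial Fourier transform of $G_{t_0,y_0}$ is
\[
L^3\hat g(Lk)\,e^{-i\eta\cdot y_0}\exp\big(i\xi\,[(t-t_0)|k|^2-X(t_0)]\big),
\]
and on the plane $\xi=0$ it is independent of $t_0$. Hence, given $t_1$ and $t_2$,
\[
G_{t_1,y_0}-G_{t_2,y_0}=\d_x\varphi,\qquad\varphi(t)=U(t)\varphi_0,\qquad\hat\varphi_0\in C^\infty_c(\R^3).
\]
Testing~\eqref{eq:ZK} against $\varphi$ we obtain
\[
\frac d{dt}\langle u,\varphi\rangle=\int u^4\,[G_{t_1,y_0}-G_{t_2,y_0}]\,dz .
\]
The $L^2$ norm of $\varphi(t)$ is constant. Its $L^\infty$ norm tends to $0$ as $|t|\to\infty$, by~\eqref{eq:disp} and because $\varphi_0=\varphi_0*\tilde g$ for a radial $\tilde g$ as in Lemma~\ref{l:kernel}. By~\eqref{eq:tight}, $\langle u(t),\varphi(t)\rangle\to0$ as $|t|\to\infty$. Integrating over $\R$ we get
\begin{equation}\label{eq:inv}
\Lambda(t_1,y_0)=\Lambda(t_2,y_0)\quad\text{for every }t_1,t_2,y_0 .
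\end{equation}
{\bf Step 3: conclusion.}
Since $\cC$ is compact and $0\notin\cC$, there is $R_0$ such that $\int_{|z-\zeta(t)|\le R_0}u^4dz$ is bounded away from $0$. By~\eqref{eq:unit} there is $\theta\in\,]0,1[$ such that, for $L$ large and $|t-t_1|\le\theta L$, we have $g((z-\zeta(t_1))/L)\ge g(0)/2$ on this ball. As $u^4g\ge0$ everywhere,
\[
\Lambda_A(t_1,Y(t_1))\ge c_0L,
\]
with $c_0>0$ independent of $t_1$, $A$ and $L$. We fix first $A$ and then $L$ so that the right-hand side of~\eqref{eq:Lambda} is at most $c_0L/4$. Then~\eqref{eq:inv} yields
\[
\Lambda_A(t_2,Y(t_1))\ge c_0L/2\quad\text{for every }t_1,t_2 .
\]
On the other hand, by~\eqref{eq:tight},~\eqref{eq:unit} and the decay of $g$, the quantity $\Lambda_A(t_2,y_0)$ tends to $0$ as $|y_0-Y(t_2)|\to\infty$, uniformly in $t_2$. Hence $|Y(t_1)-Y(t_2)|$ is bounded, which proves part a) of Theorem~\ref{t:rigid}.

\subsection{Proof of the transverse virial identity}\label{s:virial}
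Since $Y$ is bounded, we may take $Y\equiv0$ in~\eqref{eq:compact}. Let $\beta(y)=y\,\chi(y/R)$, where now $\chi\in C_c^\infty(\R^2)$ equals $1$ on the unit disc, and set
\[
\mathcal A:=\beta\cdot\nabla_y+\tfrac12\dive\beta .
\]
For $\delta>0$, let $B_\delta$ and $H_\delta$ be the multipliers with symbols $-i\xi/(\xi^2+\delta^2)$ and $\delta^2/(\xi^2+\delta^2)$. Then $B_\delta\d_x=1-H_\delta$, and $H_\delta$ is the convolution in $x$ with a probability density. The operators $\mathcal A$ and $B_\delta$ are skew-symmetric and commute. The functional $\mathcal M(t):=\langle\mathcal Au,B_\delta u\rangle$ satisfies $|\mathcal M|\le CR/\delta$ for $R\ge1$, and
\[
\frac12\mathcal M'=\langle\mathcal Au,B_\delta\d_tu\rangle=-\langle\mathcal Au,(1-H_\delta)(\Delta u+u^4)\rangle=I_1+I_2+I_3 .
\]
Here, with $\tilde u=(1-H_\delta)^{1/2}u$ and after integrating by parts,
\[
\begin{gathered}
I_1=\int\Big[\sum_{i,j}\d_{y_i}\beta_j\,\d_{y_i}\tilde u\,\d_{y_j}\tilde u-\frac14(\Delta_y\dive\beta)\,\tilde u^2\Big]dz,\\
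I_2=-\frac3{10}\int(\dive\beta)\,u^5dz,\qquad I_3=\langle H_\delta\mathcal Au,u^4\rangle .
\end{gathered}
\]
As $\delta\to0$, the operators $H_\delta$ and $1-(1-H_\delta)^{1/2}$ tend to $0$ uniformly on compact subsets of $L^2$, and they commute with translations. Hence $\sup_t\|\tilde u-u\|_{H^1}\to0$ and, for fixed $R$, $\sup_t\|H_\delta\mathcal Au\|_{L^2}\to0$.

Fix $\eps>0$. We have $\nabla\beta=\mathrm{Id}$ on $|y|\le R$, $|\nabla\beta|\le C$ and $|\Delta_y\dive\beta|\le CR^{-2}$. By~\eqref{eq:tight} we can fix $R$ such that $\sup_t|I_1+I_2-V(u)|\le\eps$ for all small $\delta$. Next,
\[
|I_3|\le\|H_\delta\mathcal Au\|_{L^3}\|u\|_{L^6}^4\le C\|H_\delta\mathcal Au\|_{L^2}^{1/3}\|\mathcal Au\|_{L^4}^{2/3}.
\]
By~\eqref{eq:unit}, the integral of $|I_3|$ over any unit time interval is at most $\eps$ if $\delta$ is small. Thus
\[
\Big|\int_0^TV(u(t))\,dt\Big|\le CR/\delta+2\eps(T+1).
\]
Dividing by $T$, and letting $T\to\infty$ and then $\eps\to0$, we obtain part b) of Theorem~\ref{t:rigid}.

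\subsection{The axial motion}\label{s:axial}
\begin{lemma}\label{l:axial}
If $J>0$ on $\cC$, or $J<0$ on $\cC$, then~\eqref{eq:axial} holds.
\end{lemma}
\begin{proof}
For every $\psi\in C_c^\infty(\R)$ we have Kato's identity
\[
\frac d{dt}\int\psi(x)u^2dz=-\int\psi'\Big[3(\d_xu)^2+|\nabla_yu|^2-\frac85u^5\Big]dz+\int\psi'''u^2dz .
\]
Let $t-s\ge1$. By~\eqref{eq:unit}, we can take $R=C(t-s)$ such that $|X-X(s)|\le R/2$ on $[s,t]$. We choose $\psi(x)=R\psi_0((x-X(s))/R)$, where $\psi_0\in C_c^\infty$ and $\psi_0(x)=x$ on $[-1,1]$. Integrating over $[s,t]$ and using~\eqref{eq:tight} we get
\[
M(u)\,[X(t)-X(s)]=-\int_s^tJ(u(\tau))\,d\tau+o(t-s)\quad\text{as }t-s\to\infty,
\]
uniformly in $s$. Since $\cC$ is compact, $|J|$ is bounded away from $0$ on it.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}
In \S\ref{s:super} we establish a superposition lemma, in \S\ref{s:scatt} we prove scattering and in \S\ref{s:blow} we prove blow-up. In both cases we construct a nonzero global solution $u$ such that every sequence $u(t_n)$ has a subsequence converging in $H^1$ after translations. Such a solution is compact: it suffices to let $\zeta(t)$ be the center of a unit ball carrying the largest amount of mass. If translations in $x$ are enough, then $Y$ is bounded.

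\subsection{Superposition}\label{s:super}
\begin{lemma}\label{l:super}
Let $\phi$, $r_n$ and $\phi+r_n$ belong to $\cK^+$, with $r_n\rightharpoonup0$ in $H^1$, and let $I\ni0$ be any interval. If $\|u_\phi\|_{\cZ(I)}\le A$ and $\|u_{r_n}\|_{\cZ(I)}\le A$, then $\|u_{\phi+r_n}\|_{\cZ(I)}\le2A+1$ for large $n$.
\end{lemma}
\begin{proof}
We write $v=u_\phi$, $\rho_n=u_{r_n}$, $u_n=u_{\phi+r_n}$ and $e_n=(v+\rho_n)^4-v^4-\rho_n^4$. The H\"older Inequality gives
\[
\|e_n\|_{\cN(I)}\le CA^2\|v\rho_n\|_{L^2_xL^3_{y,t}(I)},\qquad\|v\rho_n\|_{L^2_xL^3_{y,t}(I)}\le A\|v\|_{L^4(I)} .
\]
By Proposition~\ref{p:local} d), $\rho_n\to0$ locally in $L^3$. Approximating $v$ in $L^4(I)$ by bounded functions with compact support, we conclude that $\|e_n\|_{\cN(I)}\to0$.

Let $I'\subseteq I$ be a compact interval containing $0$ with $\|u_n\|_{\cZ(I')}\le2A+1$. The function $w_n=u_n-v-\rho_n$ is as in Lemma~\ref{l:linear}, with zero initial datum and source $F_n=u_n^4-(v+\rho_n)^4+e_n$. By Proposition~\ref{p:local} b), $\|\nabla F_n\|_{\cN(I')}\le C(A)$. Starting from $0$, we split each side of $I'$ into at most $C(A)$ consecutive intervals $I_j$ where $u_n$, $v$ and $\rho_n$ have $\cZ$ norm less than a small absolute constant. By~\eqref{eq:lin} and~\eqref{eq:holder},
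\[
\|F_n\|_{\cN(I_j)}\le\frac12\sum_{i\le j}\|F_n\|_{\cN(I_i)}+\|e_n\|_{\cN(I)} .
\]
By induction on $j$ we get $\|F_n\|_{\cN(I')}\le C(A)\|e_n\|_{\cN(I)}$. The second estimate in~\eqref{eq:lin} then gives $\|w_n\|_{\cZ(I')}\le1/2$ for $n$ larger than a threshold independent of $I'$. So $\|u_n\|_{\cZ(I')}\le2A+1/2$, and a continuity argument concludes the proof.
\end{proof}

\subsection{Proof of scattering}\label{s:scatt}
We first let $\mathcal H=H^1$ and $\sigma_*=\kappa^{1/6}S(Q)$. Once this \emph{general case} is done, we repeat the argument in the \emph{even case}, where $\mathcal H$ is the subspace defined by~\eqref{eq:even} and $\sigma_*=S(Q)$.\\
{\bf Step 1: normalization.}
Let $u_0\neq0$ be as in part i). With the notation of \S\ref{s:prelim} and $\ell=(a+2b)/3$, the assumption on the gradient reads $m\ell^5<1$. Hence $n\le(m\ell^5)^{1/4}\ell<\ell$ and $E(u_0)/E(Q)=(9\ell-4n)/5>\ell$. We rescale so that $E(u_0)/E(Q)=m$. Then $m^6=E(u_0)^5M(u_0)/[E(Q)^5M(Q)]$, $S(u_0)=mS(Q)<\sigma_*$ and $\ell<m<1$. In particular $u_0\in\cK^+$, and $u$ is global.

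Let $S_c$ be the supremum of those $\sigma<\sigma_*$ for which
\[
\sup\{\|u_\phi\|_{\cZ(\R)}:\ \phi\in\cK^+\cap\mathcal H,\ S(\phi)\le\sigma\}<\infty .
\]
By~\eqref{eq:coer} and Proposition~\ref{p:local} a), $S_c>0$. By Proposition~\ref{p:local} b), it suffices to show that $S_c=\sigma_*$. We assume by contradiction that $S_c<\sigma_*$. We denote by $Z_+(\phi)$ and $Z_-(\phi)$ the $\cZ$ norms of $u_\phi$ on $[0,+\infty[$ and on $]-\infty,0]$.\\
{\bf Step 2: compactness.}
Let $\phi_n\in\cK^+\cap\mathcal H$ satisfy
\begin{equation}\label{eq:PS}
\limsup_n S(\phi_n)\le S_c,\qquad Z_+(\phi_n)\to\infty,\qquad Z_-(\phi_n)\to\infty ,
\end{equation}
where infinite values are allowed. We claim that a subsequence converges in $H^1$, after translations that preserve $\mathcal H$, to some $\phi$ with $Z_\pm(\phi)=\infty$. We pass to subsequences without further notice.

By Proposition~\ref{p:local} c), there are $t_n\ge0$ such that $\|u_{\phi_n}\|_{\cZ([0,t_n])}\le1$ and $\psi_n:=u_{\phi_n}(t_n)$ is bounded away from $0$ in $L^5$. The sequence $\psi_n$ satisfies~\eqref{eq:PS} as well. By Lions' lemma~\cite{Lions}, there are $z_n=(x_n,y_n)$ such that $\psi_n(\cdot+z_n)\rightharpoonup\psi\neq0$. We set $r_n=\psi_n(\cdot+z_n)-\psi$. Weak convergence and the Brezis--Lieb lemma give
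\begin{equation}\label{eq:dec}
\begin{aligned}
\|\psi_n\|^2_{H^1}&=\|\psi\|^2_{H^1}+\|r_n\|^2_{H^1}+o(1),\\
S(\psi_n)&=S(\psi)+S(r_n)+o(1).
\end{aligned}
\end{equation}
By~\eqref{eq:coer}, $\limsup\|\psi_n\|_{H^1}<\|Q\|_{H^1}$. So~\eqref{eq:coer} applies to $\psi$ and $r_n$, both belong to $\cK^+$, and $\limsup S(r_n)<S_c$.

In the even case we must show that $y_n$ is bounded. Suppose that $|y_n|\to\infty$, and set $\tilde z_n=(x_n,-y_n)$ and $\tilde\psi(x,y)=\psi(x,-y)$. The function $\tilde r_n=\psi_n-\psi(\cdot-z_n)-\tilde\psi(\cdot-\tilde z_n)$ is even, and $\tilde r_n(\cdot+\tilde z_n)\rightharpoonup0$. Applying~\eqref{eq:dec} twice we get $\tilde r_n\in\cK^+$ and
\[
S(\psi_n)=2S(\psi)+S(\tilde r_n)+o(1).
\]
Thus $u_{\tilde r_n}$ is bounded in $\cZ(\R)$. Also $S(\psi)<S(Q)/2<\kappa^{1/6}S(Q)$, so $u_\psi$ and $u_{\tilde\psi}$ belong to $\cZ(\R)$ by the general case. Using Lemma~\ref{l:super} first around $\tilde z_n$ and then around $z_n$, we find that $u_{\psi_n}$ is bounded in $\cZ(\R)$, against~\eqref{eq:PS}. Hence in the even case we may take $y_n=0$. In both cases, $\psi$ and $r_n$ belong to $\mathcal H$.

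If $r_n$ does not tend to $0$ in $H^1$, then $S(\psi)<S_c$, and Lemma~\ref{l:super} again contradicts~\eqref{eq:PS}. So $r_n\to0$, and Lemma~\ref{l:super} on the two half-lines shows that $Z_\pm(\psi)=\infty$. If $t_n\to\infty$, continuous dependence would give $Z_-(\psi)\le1$. Hence $t_n\to t_*<\infty$ and $\phi_n(\cdot+z_n)\to u_\psi(-t_*)$, which proves the claim.\\
{\bf Step 3: conclusion.}
By the definition of $S_c$, there are solutions in $\cK^+\cap\mathcal H$ with action at most $S_c+1/n$ and with $\cZ$ norm at least $2n$ on some compact interval. We move the origin of time to a point that splits this interval into two parts of equal norm, and obtain a sequence satisfying~\eqref{eq:PS}. Let $\phi$ be the limit given by Step 2. Applying Step 2 to the sequences $u_\phi(t_n)$, we see that $u_\phi$ is a compact solution, and $\cC\subseteq(\cK^+\setminus\{0\})\cap\{S\le S_c\}$.

In the even case $Y$ is bounded by construction. In the general case $J>0$ on $\cC$ by Lemma~\ref{l:signs}, so $Y$ is bounded by Lemma~\ref{l:axial} and Theorem~\ref{t:rigid} a). In both cases $\min_\cC V>0$ by Lemma~\ref{l:signs}, which contradicts Theorem~\ref{t:rigid} b). This proves part i) of Theorem~\ref{t:main}.

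\subsection{Proof of blow-up}\label{s:blow}
We rescale so that $M(u_0)=M(Q)$. The assumptions of part ii) then say that $u_0\in\cK^-$. By the symmetry $(t,x)\mapsto(-t,-x)$ it suffices to consider positive times. We assume by contradiction that $\|u(t)\|_{H^1}\le A$ on $[0,T_+[$, so that $T_+=+\infty$. We set $\sigma=\max\{S(u_0),0\}$ and
\[
\mathcal B:=\Big\{\phi\in\cK^-:\ S(\phi)\le\sigma,\ u_\phi\text{ is global},\ \sup_{t\in\R}\|u_\phi(t)\|_{H^1}\le A\Big\}.
\]
{\bf Step 1: selection of a profile.}
Let $\phi_n\in\cK^-\cap\{S\le\sigma\}$ be bounded in $H^1$. By the profile decomposition~\cite{Gerard,HmidiKeraani}, along a subsequence there are at most countably many functions $\phi^j$, each a weak limit of translates of $\phi_n$, such that
\[
\sum_j\|\phi^j\|^2_{H^1}\le\liminf_n\|\phi_n\|^2_{H^1},\qquad\sum_j\int(\phi^j)^5dz=\lim_n\int\phi_n^5\,dz .
\]
Thus $\sum_jS(\phi^j)\le\sigma$ and, by~\eqref{eq:neg}, $\sum_jK(\phi^j)<0$. If some $\phi^j$ has negative action, then $K(\phi^j)<0$. Otherwise all the profiles have action at most $\sigma$, and one of them has $K(\phi^j)<0$. In either case~\eqref{eq:coer} shows that some $\phi^j$ belongs to $\cK^-\cap\{S\le\sigma\}$.

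We combine this with Proposition~\ref{p:local} d). The choice $\phi_n=u(n)$ shows that $\mathcal B\neq\emptyset$. Moreover, every sequence in $\mathcal B$ has a subsequence that, after translations, converges weakly to an element of $\mathcal B$.\\
{\bf Step 2: conclusion.}
By Step 1, the mass attains its minimum on $\mathcal B$. Let $\mathcal B_0$ be the set of minimizers, and let $\phi_n\in\mathcal B_0$ be a minimizing sequence for $S$ on $\mathcal B_0$. The weak limit $\phi\in\mathcal B$ given by Step 1 cannot have smaller mass. So $\phi\in\mathcal B_0$ and the convergence is strong in $L^2$, hence in $L^5$. It follows that $S(\phi)\le\lim S(\phi_n)$. Equality must hold, and the convergence is strong in $H^1$.

Since $\mathcal B_0$ and $S$ are invariant under the flow, the same argument applies to every sequence $u_\phi(t_n)$. Thus $u_\phi$ is a compact solution with $\cC\subseteq\cK^-$. By Lemma~\ref{l:signs}, $J<0$ on $\cC$ and $\max_\cC V<0$. This contradicts Lemma~\ref{l:axial} and Theorem~\ref{t:rigid}, and completes the proof of Theorem~\ref{t:main}.

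\appendix
\section{Proof of Lemmas~\ref{l:kernel} and~\ref{l:linear}}
\noindent{\bf Step 1: kernel bounds.}
We use polar coordinates, as in~\cite{Schippa}. On the sphere $|k|=r$ the phase is $k\cdot p$, with $p=(x+tr^2,y)$. Hence
\[
|U(t)g(z)|=C\Big|\int_0^4\hat g(r)\frac{\sin(r|p|)}{r|p|}r^2dr\Big|\le C\int_0^4\frac{r\,dr}{1+|x+tr^2|}.
\]
The last integral is at most $C\log(2+|t|)/(1+|t|)$, and at most $C/(1+|x|)$ if $|x|\ge32|t|$. This gives~\eqref{eq:disp}. If $|x|\ge100|t|$, the $\xi$-derivative of the phase has modulus at least $|x|/2$, and its higher $\xi$-derivatives are $O(|x|)$. Two integrations by parts give~\eqref{eq:nonstat}.\\
{\bf Step 2: free solutions.}
We have
\begin{equation}\label{eq:free}
\|\nabla U\phi\|_{L^\infty_xL^2_{y,t}}+\|U\phi\|_{L^4}+N^{-7/6}\|P_NU\phi\|_{L^3_xL^\infty_{y,t}}\le C\|\phi\|_{L^2}.
\end{equation}
The first bound is Kato smoothing. It follows from the Plancherel Theorem in $(y,t)$, since $\d_\xi(\xi|k|^2)\ge|k|^2$. For the second one (cf.~\cite{HerrKinoshita}), let $\phi_\xi$ be the Fourier transform of $\phi$ in $x$. The Sobolev embedding in $x$, the Minkowski Inequality and the $L^4$ Strichartz estimate for the planar Schr\"odinger equation yield
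\[
\|U\phi\|_{L^4}\le C\big\||\xi|^{1/4}e^{-it\xi\Delta_y}\phi_\xi\big\|_{L^2_\xi L^4_{y,t}}\le C\|\phi\|_{L^2}.
\]
For the third one we may take $N=1$ by scaling. It then follows from the $TT^*$ argument,~\eqref{eq:disp} and the Young Inequality in $x$, because $(1+|x|)^{-3/4}\in L^{3/2}(\R)$.\\
{\bf Step 3: the Duhamel term.}
By duality, the first bound in~\eqref{eq:free} gives $\|\int_{I'}U(-s)\d_xF\,ds\|_{L^2}\le C\|F\|_{\cN(I')}$ for every interval $I'$. This is the estimate in $C^0_b(I;L^2)$. For the other norms we use the Christ--Kiselev argument~\cite{ChristKiselev,MolinetRibaud}. We may assume that $t_0$ is the left endpoint of $I$. We split $I$ into two intervals on which $F$ has the same $\cN$ norm, and iterate. The square of the $\cN$ norm is superadditive, so on each of the $2^j$ intervals of generation $j$ the norm is at most $2^{-j/2}\|F\|_{\cN(I)}$. If $I'_-$ and $I'_+$ are the left and right children of $I'$, then
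\[
\int_{t_0}^tU(t-s)\d_xF\,ds=\sum_{j\ge0}\ \sum_{I'\text{ of generation }j}1_{I'_+}(t)\,U(t)\int_{I'_-}U(-s)\d_xF\,ds .
\]
For fixed $j$ the terms have disjoint time supports, so their norms add in $\ell^4$ for $L^4$, and at worst in $\ell^3$ for $L^3_xL^\infty_{y,t}$. Since $\sum_j2^{j/3-j/2}<\infty$, we obtain
\[
\|w\|_{L^4(I)}+N^{-7/6}\|P_Nw\|_{L^3_xL^\infty_{y,t}(I)}\le CD_0 .
\]
{\bf Step 4: the $\cZ$ norm.}
The H\"older Inequality gives
\begin{equation}\label{eq:interp}
\|v\|_{\cZ}\le\|v\|_{L^4}^{1/3}\,\|v\|_{L^3_xL^\infty_{y,t}}^{1/2}\,\|v\|_{L^\infty}^{1/6}.
\end{equation}
We apply it to $P_Nw$ and to $P_N\nabla w$. Using the Bernstein Inequality we get
\begin{equation}\label{eq:dyadic}
\|P_Nw\|_{\cZ(I)}\le C\min\{N^{5/6}D_0,\ N^{-1/6}D_1\}.
\end{equation}
Summing over $N$ completes the proof of~\eqref{eq:lin}.

\section{Proof of Proposition~\ref{p:local}}
We have $\|P_NU\phi\|_{L^4(I)}\le C|I|^{1/4}N^{3/4}\|\phi\|_{L^2}$. By~\eqref{eq:interp} and~\eqref{eq:dyadic}, $\|U\phi\|_{\cZ(I)}\to0$ as $|I|\to0$, uniformly for $\|\phi\|_{H^1}\le A$. By~\eqref{eq:lin} and~\eqref{eq:holder}, the Duhamel term with source $u^4-v^4$ is bounded in $\cX(I)$ by
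\[
C(\|u\|_{\cZ}+\|v\|_{\cZ})^2(\|u\|_{\cX}+\|v\|_{\cX})\|u-v\|_{\cX},
\]
and the one with source $u^4$ by $C\|u\|_{\cZ}^3\|u\|_{\cX}$. Hence the Duhamel map is a contraction on $\{\|u\|_{\cZ(I)}\le2\delta,\ \|u\|_{\cX(I)}\le CA\}$, provided $\|U\phi\|_{\cZ(I)}\le\delta$ and $\delta$ is small in terms of $A$. This gives existence, uniqueness and a).

The Duhamel map is polynomial, so $u_\phi\in\cX(I)$ depends smoothly on $\phi\in H^1$. The solution map commutes with translations, and therefore data in $H^\infty$ give solutions in $C^0(I;H^\infty)$. These conserve $M$ and $E$, and the general case follows by density.

To prove b), we split $I$ into at most $C(A)$ intervals where the $\cZ$ norm is small, and on each of them we absorb the term $C\|u\|_{\cZ}^3\|u\|_{\cX}$. If $I=\R$, the $\cN$ norms of $u_\phi^4$ and $\nabla(u_\phi^4)$ on $\{|t|\ge T\}$ tend to $0$ by dominated convergence. So $U(-t)u_\phi(t)$ converges in $H^1$ as $t\to\pm\infty$.

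To prove c), we combine b) and~\eqref{eq:dyadic} to find $N\in[1/C(A),C(A)]$ such that $\|P_Nu_\phi\|_{\cZ(I)}\ge1/C(A)$. Then~\eqref{eq:interp} gives $\|P_Nu_\phi\|_{L^\infty(I\times\R^3)}\ge1/C(A)$, and we conclude by the Bernstein Inequality.

Finally, under the assumptions of d), $u_{\phi_n}$ is bounded in $\cX(I)$ by a), and $\d_tu_{\phi_n}$ is bounded in $L^\infty(I;H^{-2})$. By the Arzel\`a--Ascoli Theorem, every subsequence has a further subsequence converging in the stated sense. The limit solves~\eqref{eq:ZK} with datum $\phi$ and lies in $L^4(I;W^{1,4})\cap\cZ(I)$. By Lemma~\ref{l:linear} it belongs to $\cX(I)$, and by uniqueness it is $u_\phi$.

\begin{thebibliography}{99}
\bibitem{deBouard} A.~de Bouard, \emph{Stability and instability of some nonlinear dispersive solitary waves in higher dimension}, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996).
\bibitem{ChristKiselev} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
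\bibitem{Dodson} B.~Dodson, \emph{Global well-posedness and scattering for the defocusing, mass-critical generalized KdV equation}, Ann. PDE 3 (2017).
\bibitem{DHR} T.~Duyckaerts, J.~Holmer and S.~Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008).
\bibitem{FHRY} L.~G.~Farah, J.~Holmer, S.~Roudenko and K.~Yang, \emph{Blow-up in finite or infinite time of the 2D cubic Zakharov--Kuznetsov equation}, arXiv:1810.05121.
\bibitem{FLP} L.~G.~Farah, F.~Linares and A.~Pastor, \emph{A note on the 2D generalized Zakharov--Kuznetsov equation: local, global, and scattering results}, J. Differential Equations 253 (2012).
\bibitem{FLPV} L.~G.~Farah, F.~Linares, A.~Pastor and N.~Visciglia, \emph{Large data scattering for the defocusing supercritical generalized KdV equation}, Comm. Partial Differential Equations 43 (2018).
\bibitem{Gerard} P.~G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998).
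\bibitem{Grunrock} A.~Gr\"unrock, \emph{On the generalized Zakharov--Kuznetsov equation at critical regularity}, arXiv:1509.09146.
\bibitem{HerrKinoshita} S.~Herr and S.~Kinoshita, \emph{The Zakharov--Kuznetsov equation in high dimensions: small initial data of critical regularity}, J. Evol. Equ. 21 (2021).
\bibitem{HmidiKeraani} T.~Hmidi and S.~Keraani, \emph{Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. (2005).
\bibitem{HR} J.~Holmer and S.~Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008).
\bibitem{HR2} J.~Holmer and S.~Roudenko, \emph{Divergence of infinite-variance nonradial solutions to the 3D NLS equation}, Comm. Partial Differential Equations 35 (2010).
\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).
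\bibitem{KenigMerle} C.~E.~Kenig and F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).
\bibitem{LinaresSaut} F.~Linares and J.-C.~Saut, \emph{The Cauchy problem for the 3D Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. 24 (2009).
\bibitem{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{MMPP} A.~J.~M\'endez, C.~Mu\~noz, F.~Poblete and J.~C.~Pozo, \emph{On local energy decay for large solutions of the Zakharov--Kuznetsov equation}, Comm. Partial Differential Equations 46 (2021).
\bibitem{MolinetRibaud} L.~Molinet and F.~Ribaud, \emph{Well-posedness results for the generalized Benjamin--Ono equation with small initial data}, J. Math. Pures Appl. 83 (2004).
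\bibitem{MunozPonce} C.~Mu\~noz and G.~Ponce, \emph{Breathers and the dynamics of solutions in KdV type equations}, Comm. Math. Phys. 367 (2019).
\bibitem{RibaudVento} F.~Ribaud and S.~Vento, \emph{Well-posedness results for the three-dimensional Zakharov--Kuznetsov equation}, SIAM J. Math. Anal. 44 (2012).
\bibitem{Saut} J.-C.~Saut, \emph{Remarks on the generalized Kadomtsev--Petviashvili equations}, Indiana Univ. Math. J. 42 (1993).
\bibitem{Schippa} R.~Schippa, \emph{On the Cauchy problem for higher dimensional Benjamin--Ono and Zakharov--Kuznetsov equations}, Discrete Contin. Dyn. Syst. 40 (2020).
\bibitem{Tao} T.~Tao, \emph{Two remarks on the generalised Korteweg--de Vries equation}, Discrete Contin. Dyn. Syst. 18 (2007).
\bibitem{TF} S.~K.~Turitsyn and G.~E.~Fal'kovich, \emph{Stability of magnetoelastic solitons and self-focusing of sound in antiferromagnets}, Sov. Phys. JETP 62 (1985).
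\bibitem{Weinstein} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
\bibitem{ZK} V.~E.~Zakharov and E.~A.~Kuznetsov, \emph{Three-dimensional solitons}, Sov. Phys. JETP 39 (1974).
\bibitem{ZLL} L.~Zhang, B.~Liu and X.~Li, \emph{Dynamics at and below the ground-state mass for the focusing mass-critical gKdV equation}, arXiv:2612.38846.
\bibitem{critical} \emph{Scattering and soliton resolution for the $L^2$-critical gKdV equation below and near the ground-state mass}, preprint, arXiv:2612.48745.
\bibitem{supercritical} \emph{Scattering for the focusing generalized Korteweg--de Vries equation}, preprint, arXiv:2612.35198.
\end{thebibliography}
\end{document}
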